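\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}

\begin{document}

\title{Graph sharing games: triangle chains and excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the graph grabbing game, Alice and Bob alternately remove vertices of a weighted connected graph so that the remaining graph stays connected. Each player collects the weights of the vertices he or she removes. Micek and Walczak suspected that Alice, who starts, can secure a positive fraction of the total weight on all sufficiently simple graphs with an even number of vertices. We show that this fails already for outerplanar graphs of maximum degree $3$: on a chain $\Gamma_n$ of $n$ triangles with pendant leaves, Bob takes all but one of $n$ vertices of weight $1$.

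We also show that in minor-closed classes these chains are the only obstruction. For every $n$, Alice can secure a positive fraction of the weight, depending only on $n$, on every even graph with no subdivision of $\Gamma_n$. This determines all minor-closed classes in which she is guaranteed a positive fraction.
\end{abstract}

\section{Introduction}

\subsubsection*{Sharing a graph.}
Two players, Alice and Bob, divide the vertices of a connected graph with nonnegative vertex weights. They move alternately and Alice begins. A move removes one vertex, and what is left must be connected or empty. The \emph{gain} of a player is the total weight of the vertices he or she has removed. This is \emph{game R} of Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite{CKMSV}, also known as the \emph{graph grabbing game}~\cite{MW_grabbing}. It grew out of puzzles about a row of coins~\cite{Winkler} and a pizza~\cite{pizza1,pizza2}. In the companion \emph{game T}, it is the set of removed vertices that has to stay connected. We consider only game R.

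\subsubsection*{Even graphs.}
Alice gains nothing on a path with three vertices whose weight is all in the middle. One therefore restricts attention to \emph{even} graphs, those with an even number of vertices. We call a class of graphs \emph{good} if there is an $\varepsilon>0$ such that Alice can gain at least $\varepsilon$ of the total weight on every connected even graph in the class, for every choice of weights.

Micek and Walczak~\cite{MW_grabbing} proved that the class of trees is good, with $\varepsilon=1/4$. Seacrest and Seacrest~\cite{SS} improved the constant to $1/2$. The class of all graphs is not good, as shown by a clique of vertices of weight $1$, each guarded by a leaf of weight $0$~\cite{MW_parity}. Cibulka et al.~\cite[Theorem 2]{CKMSV} replaced the clique by an expander. They obtained graphs of large girth and maximum degree $O(\frac1\varepsilon\log\frac1\varepsilon)$ on which Alice gains at most $4\varepsilon$ of the weight, and a class of bounded local expansion that is not good.

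These examples become denser as Alice's share decreases. Micek and Walczak~\cite{MW_grabbing} suspected a general parity phenomenon: Alice should gain a substantial part of every even graph that is simple enough. For game T, where the parities are exchanged, G\k{a}gol, Micek and Walczak~\cite{GMW} proved such a statement for graphs with no subdivision of $K_n$. They pointed out that for game R nothing similar was known for any natural class broader than trees.

Later work concentrated on graphs where Alice gains one half. These include complete bipartite graphs with attached trees~\cite{EEM}, blow-ups of trees and cycles~\cite{BK}, and $\{0,1\}$-weighted graphs in which no cycle with a leaf at each vertex is an induced subgraph~\cite{EC}; see also~\cite{Hollom}. These results do not decide whether planar graphs, graphs of bounded degree or graphs of bounded chromatic number form good classes.

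\subsubsection*{Chains of triangles.}
We show that none of these classes is good. The \emph{triangle chain} $\Gamma_n$ consists of a path $c_0a_1c_1a_2c_2\dots a_nc_na_{n+1}$ and, for each $i=1,\dots,n$, a vertex $b_i$ adjacent to $a_i$ and $c_i$, and a leaf $d_i$ adjacent to $b_i$. It has $4n+2$ vertices. See Figure~\ref{f:chain}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95,v/.style={circle,fill,inner sep=1.6pt}]
\foreach \i in {0,...,4}{
  \pgfmathtruncatemacro{\j}{\i+1}
  \node[v,label=below:{$c_{\i}$}] (c\i) at (2.4*\i+1.2,0) {};
  \node[v,label=below:{$a_{\j}$}] (a\j) at (2.4*\i+2.4,0) {};
  \draw[line width=1.8pt] (c\i)--(a\j);
}
\foreach \i in {1,...,4}{
  \node[v,label=right:{$b_{\i}$}] (b\i) at (2.4*\i+0.6,1) {};
  \node[v,label=right:{$d_{\i}$}] (d\i) at (2.4*\i+0.6,2) {};
  \draw (a\i)--(b\i)--(c\i)--(a\i);
  \draw[line width=1.8pt] (b\i)--(d\i);
}
\end{tikzpicture}
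\end{center}
\caption{The chain $\Gamma_4$. The thick edges form the matching used by Bob.}
\label{f:chain}
\end{figure}

\begin{theorem}\label{t:chain}
Give weight $1$ to the vertices $b_1,\dots,b_n$ of $\Gamma_n$ and weight $0$ to all other vertices. Then Bob has a strategy that leaves Alice at most $1/n$ of the total weight.
\end{theorem}

The chains are outerplanar, chordal and $3$-colorable, and they have treewidth $2$ and maximum degree $3$. The last three values cannot be decreased for such a family without making it bipartite or a family of paths and cycles. In particular, there is a class of bounded expansion that is not good, and the analogue of the theorem from~\cite{GMW} is false for game R even for subdivisions of $K_4$.

\subsubsection*{Excluded minors.}
The analogue becomes true when cliques are replaced by chains.

\begin{theorem}\label{t:main}
For every $n\ge1$ there is an $\varepsilon_n>0$ such that Alice can gain at least $\varepsilon_n$ of the total weight on every weighted connected even graph that contains no subdivision of $\Gamma_n$.
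\end{theorem}

If a class closed under topological minors does not contain $\Gamma_n$, then none of its members contains a subdivision of $\Gamma_n$. The two theorems thus give a complete answer for such classes, and in particular for minor-closed ones.

\begin{corollary}\label{c:classes}
A class of graphs closed under taking topological minors is good if and only if it does not contain all the chains $\Gamma_n$. In particular, the graphs with no $F$-minor form a good class if and only if $F$ is a minor of some $\Gamma_n$.
\end{corollary}

For example, for every fixed $k$, the graphs without $k$ disjoint cycles form a good class, and so do the graphs without a path of length $k$.

\subsubsection*{Methods and open problems.}
Both proofs start from the analysis of guarded vertices in~\cite{CKMSV}. There, Bob answers the removal of a guarding leaf by taking the vertex it exposes. He fails only when this vertex is a cut vertex, and expansion is used to limit the damage. In $\Gamma_n$ an exposed vertex is never a cut vertex, so no expansion is needed.

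For Theorem~\ref{t:main} we turn this around and let Alice create cut vertices that separate heavy parts of the graph. The main step is Lemma~\ref{l:attack}, where she runs two plays at once and copies Bob's moves between them. Lemma~\ref{l:bridges} adapts the rooted-game argument of Seacrest and Seacrest~\cite{SS}. The greedy rule in Lemma~\ref{l:lock} appears for $\{0,1\}$ weights in~\cite{EC,Hollom}, and measuring a separation by the weight outside its heaviest component is taken from~\cite{GMW}.

Our constant $\varepsilon_n$ is extremely small, while the chain $\Gamma_{n-1}$ shows only that $\varepsilon_n\le 1/(n-1)$.

\begin{problem}
Can $1/\varepsilon_n$ be bounded by a polynomial in $n$?
\end{problem}

Theorem~\ref{t:chain} depends on triangles, so it says nothing about the conjecture on bipartite graphs from~\cite{SS}. Our results also leave the following question open.

\begin{problem}
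Is the class of triangle-free planar graphs good?
\end{problem}

\section{Proofs}

A vertex of a connected graph is \emph{available} if it is not a cut vertex. We write $w(A)$ for the total weight of a vertex set or a subgraph $A$.

\subsection{Proof of Theorem~\ref{t:chain}}

The edges $b_id_i$ for $1\le i\le n$ and $c_ia_{i+1}$ for $0\le i\le n$ form a perfect matching $M$ of $\Gamma_n$. Every edge of $M$ is a bridge, and the other edges form disjoint triangles. Bob answers each move of Alice by taking the vertex matched to hers.

We check by induction that this is legal. Let $H$ be the remaining graph before a turn of Alice, so that $V(H)$ is a union of edges of $M$. Suppose that she takes $v$, and let $v'$ be its partner. Since $vv'$ is a bridge, $v$ would separate any other neighbor from $v'$. Hence $v$ is a leaf of $H$. In $H-v$ the vertex $v'$ has at most two neighbors, and if it has two, they are adjacent. So $v'$ is available to Bob.

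If Alice takes $b_i$, then both $b_i$ and $d_i$ are leaves of $H$. Thus $H$ is a single edge and this is her last turn. She therefore takes at most one vertex of weight $1$. \qed

\subsection{Two situations that favor Alice}

A \emph{branch at} a vertex $x$ of a connected graph $H$ is the vertex set of a union of components of $H-x$.

\begin{observation}\label{o:basic}
Let $H$ be a connected graph.
\begin{enumerate}
\item[{\rm(a)}] If a nonempty set $A$ induces a connected subgraph, then every component of $H-A$ contains a vertex that is available in $H$.
\item[{\rm(b)}] If taking $v$ makes a previously unavailable vertex $u$ available, then $v$ is a leaf adjacent to $u$.
\item[{\rm(c)}] A vertex $v$ of a branch $B$ at $x$ is available if and only if $(B\setminus\{v\})\cup\{x\}$ induces a connected subgraph.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), take a vertex of the component that is farthest from $A$. In (b), the graph $H-u$ is disconnected and $H-u-v$ is connected, so $v$ is isolated in $H-u$. Part (c) holds because $B$ is attached to the rest of $H$ only through $x$.
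\end{proof}

\begin{lemma}\label{l:eight}
Suppose that a connected even graph has eight disjoint branches at one vertex $x$, each of weight at least $\gamma>0$. Then Alice can gain at least $\gamma/2$.
\end{lemma}

\begin{proof}
By merging branches of odd size in pairs, we get four disjoint branches of even size, each of weight at least $\gamma$. As long as two of them are nonempty, $x$ cannot be taken.

In the \emph{local game} on a branch $B$, two players alternately take the vertices of $B$, keeping the rest of $B$ together with $x$ connected. By Observation~\ref{o:basic}, a move exists until $B$ is exhausted, and while $x$ remains, the local moves are exactly the legal moves in $B$. One of the two players can gain half of $w(B)$ in the local game. So one of the following cases occurs.

Suppose that the second player can do so in two of the four branches, $B_1$ and $B_2$. The set $B_0$ of vertices outside $B_1\cup B_2\cup\{x\}$ has odd size. Alice starts in $B_0$. She then answers every move of Bob in the same set $B_i$, using the second player's strategy in $B_1$ and $B_2$. All three sets have even size after her turns, so she can continue until $B_1$ or $B_2$ is exhausted. By then she has gained $\gamma/2$.

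Suppose instead that the first player can do so in three branches $B_1,B_2,B_3$. Alice starts in $B_1$ and follows the first player's strategy as long as Bob answers there. If $B_1$ is exhausted in this way, she is done. Otherwise Bob takes a vertex outside $B_1$, and by symmetry we may assume that it is not in $B_2$. Alice makes the first move of her strategy in $B_2$. Now Bob is on turn in both local games, and $B_1$ and $B_2$ each have an odd number of remaining vertices. The remaining graph has odd order, so the set $B_0$ of its vertices outside $B_1\cup B_2\cup\{x\}$ has even size. Alice again answers each move in the same set. She can do so until Bob takes the last vertex of $B_1$ or $B_2$, and by then she has gained $\gamma/2$.
\end{proof}

\begin{lemma}\label{l:bridges}
Let $H$ be a connected even graph and let $T$ be a subtree whose edges are bridges of $H$. If every component of $H-E(T)$ has weight at most $\gamma$, then Alice can gain at least $w(H)/2-\gamma$.
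\end{lemma}

\begin{proof}
Let $F$ be a connected induced subgraph of $H$. Consider the game on $F$ in which Alice starts if $F$ is even and Bob starts otherwise. Let $g(F)$ be Alice's gain under optimal play. Let $g_v(F)$ be her optimal gain under the additional rule that $v$ must be taken last.

First we show that if $F$ is even and $uv$ is a bridge of $F$, then
\begin{equation}\label{e:edge}
g_u(F)+g_v(F)\ge w(F).
\end{equation}
Let $F_u$ and $F_v$ be the components of the graph obtained by deleting the edge $uv$, with $u\in F_u$ and $v\in F_v$. In the game on $F_u$ with $u$ taken last, let $p$ be the optimal gain of the player who does not take $u$. Define $q$ analogously for $F_v$ and $v$. In the game on $F$ with $u$ taken last, these two games are played independently until only $u$ remains. Exactly one of $F_u-u$ and $F_v$ has odd order. Alice starts in that one and then always answers on the side where Bob has played. She is the player who does not take $u$ in $F_u$, and the player who takes $v$ in $F_v$. Hence $g_u(F)\ge p+w(F_v)-q$. Symmetrically, $g_v(F)\ge q+w(F_u)-p$, and~\eqref{e:edge} follows.

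Next we prove by induction on the order of $F$ that for every $v\in V(F)\cap V(T)$,
\begin{equation}\label{e:root}
g(F)\ge g_v(F)-\gamma.
\end{equation}
The vertices of $T$ in $F$ induce a subtree of $T$, since the edges of $T$ are bridges. If $v$ is the only such vertex, then $w(F)\le\gamma$ and~\eqref{e:root} is trivial. So assume that $F$ contains an edge $vu$ of $T$.

If $F$ is even, let $z$ be Alice's optimal first move in the game with $v$ last. Then
\[
g(F)\ge w(z)+g(F-z)\ge w(z)+g_v(F-z)-\gamma=g_v(F)-\gamma.
\]
If $F$ is odd, let $z$ be Bob's optimal first move in the ordinary game, so that $g(F)=g(F-z)$. If $z\ne v$, then $g(F-z)\ge g_v(F-z)-\gamma\ge g_v(F)-\gamma$.

Let $z=v$. Since $v$ is available and $vu$ is a bridge, $v$ is a leaf. Put $F'=F-v$. The game on $F$ with $v$ last is, apart from its final move, the game on $F'$ with $u$ last and with Bob starting. Thus $g_v(F)=w(F')-g_u(F')$. If $u$ is the only vertex of $T$ in $F'$, then $g_v(F)\le w(F')\le\gamma$ and we are done. Otherwise $F'$ contains an edge $uu'$ of $T$. By induction and~\eqref{e:edge},
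\[
g(F)=g(F')\ge g_{u'}(F')-\gamma\ge w(F')-g_u(F')-\gamma=g_v(F)-\gamma.
\]
This proves~\eqref{e:root}.

If $T$ has no edge, then $w(H)\le\gamma$ and the lemma is trivial. Otherwise apply~\eqref{e:edge} and~\eqref{e:root} to $H$ and an edge of $T$.
\end{proof}

\begin{corollary}\label{c:three}
Let $H$ be a connected even graph and let $T$ be a subtree whose edges are bridges of $H$. Suppose that there are three vertex sets, each of weight at least $\gamma$, such that every component of $H-E(T)$ meets at most one of them. Then Alice can gain at least $\gamma/2$.
\end{corollary}

\begin{proof}
Decrease the weights so that each of the three sets has weight exactly $\gamma$ and all other vertices have weight $0$. Then apply Lemma~\ref{l:bridges}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\subsubsection{The setting}

Let $G$ be a connected even graph with no subdivision of $\Gamma_n$. Since $\Gamma_n$ has maximum degree $3$, it is not a minor of $G$ either. Robertson and Seymour~\cite{RS} proved that for every planar graph $F$, the graphs with no $F$-minor have bounded treewidth. So $G$ has treewidth at most some $t=t(n)\ge1$. In particular, $G$ is $(t+1)$-colorable. Put
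\[
k=6n+3,\qquad N=(2t)^k,\qquad \eta=\frac{1}{4N(2k+1)},\qquad \theta=\frac{\eta}{4^{N+5}},
\]
\[
s=\left\lceil\frac{t+1}{\theta}\right\rceil,\qquad \delta=\frac{4^{-s}}{100}.
\]
Note that $\delta\le\theta/100$. We prove the theorem with $\varepsilon_n=\delta/(t+1)$.

We may assume that the total weight is positive. Keep the weights in the heaviest color class, set the other weights to $0$, and rescale. It now suffices to show that Alice can gain $\delta$ when $w(G)=1$ and the vertices of positive weight form an independent set.

Suppose that she cannot. The game is finite, so Bob has a strategy $\sigma$ under which Alice gains less than $\delta$ in every play. A graph is \emph{reachable} if it is the remaining graph after an even number of turns of some play in which Bob follows $\sigma$. With each reachable graph we remember such a play, and we obtain further reachable graphs by continuing it. Alice has no strategy to gain $\delta$ on a reachable graph.

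We will reach a graph whose weight is spread along a long sequence of cut vertices, and then find a subdivision of $\Gamma_n$ along this sequence. Throughout, $U$ denotes a set of vertices of positive weight, and $w_U(A)=w(A\cap U)$.

For a connected graph $H$ with a chosen root $r$, let $D(v)$ be the set of vertices $y$ such that every path from $r$ to $y$ contains $v$. Thus $D(r)=V(H)$, and $D(v)\setminus\{v\}$ is the branch at $v$ formed by the components of $H-v$ that avoid $r$. We use two elementary facts. Any two of the sets $D(v)$ are nested or disjoint. If an edge has exactly one end in $D(v)$, then this end is $v$. For a set $X$ containing $r$, inclusion of the sets $D(x)$ makes $X$ into a tree $\mathcal T(X)$ rooted at $r$.

\subsubsection{Locked graphs}

A connected graph $H$ is \emph{$U$-locked} if no vertex of $U$ is available in $H$, and taking any available vertex makes some vertex of $U$ available. The empty graph is also $U$-locked. Observation~\ref{o:basic} gives the following.

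\begin{observation}\label{o:locked}
In a $U$-locked graph $H$, every available vertex is a leaf adjacent to a vertex of $U$. If a nonempty set $A$ induces a connected subgraph of $H$ and contains all vertices of $U\cap V(H)$ together with their neighbors, then $A=V(H)$. \qed
\end{observation}

\begin{lemma}\label{l:lock}
For every reachable graph $H$ and every $U$, there is a reachable $U$-locked graph $H'\subseteq H$ with $w_U(H')>w_U(H)-2\delta$.
\end{lemma}

\begin{proof}
Alice plays by the following rules as long as one of them applies.
\begin{enumerate}
\item[1)] If a vertex of $U$ is available, she takes the heaviest one.
\item[2)] Otherwise she takes a vertex whose removal leaves no vertex of $U$ available.
\end{enumerate}
The graph $H'$ at which she stops is $U$-locked. Since $U$ is independent, Observation~\ref{o:basic}(b) shows that rule 1) makes no new vertex of $U$ available. So each answer of Bob has $w_U$-weight at most that of Alice's preceding move. Alice gains less than $\delta$, and the bound follows.
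\end{proof}

\begin{observation}\label{o:light}
Every vertex of $G$ has weight less than $2\delta$.
\end{observation}

\begin{proof}
Let $v$ have positive weight, and apply Lemma~\ref{l:lock} to $G$ and $U=\{v\}$. If $v\in H'$, then by Observation~\ref{o:locked} the graph $H'$ is a star centered at $v$, with an odd number of leaves. With one leaf, $v$ is available. With at least three leaves, no single move makes $v$ available. In both cases $H'$ is not $U$-locked. So $v\notin H'$, and hence $w(v)<2\delta$.
\end{proof}

\begin{lemma}\label{l:sections}
Let $H$ be a rooted reachable graph that is $U$-locked for some $U$. Let $y_0,\dots,y_k$ be vertices with $D(y_0)\supseteq\dots\supseteq D(y_k)$. Then one of the \emph{sections} $D(y_{i-1})\setminus D(y_i)$, $1\le i\le k$, has weight less than $2\delta$.
\end{lemma}

\begin{proof}
Suppose that every section has weight at least $2\delta$. A path from the root to $y_k$ visits $y_0,\dots,y_k$ in this order. Let $P$ be its part from $y_0$ to $y_k$. For $j=1,\dots,2n+1$, let $P_j$ be the subpath from $y_{3j-3}$ to $y_{3j}$.

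Suppose that all edges of some $P_j$ are bridges of $H$. If the edge by which $P$ enters $y_i$ is a bridge, then one of its sides is exactly $D(y_i)$. Hence each component of $H-E(P_j)$ meets at most one of the three sections between $y_{3j-3}$ and $y_{3j}$. By Corollary~\ref{c:three}, Alice can gain $\delta$, a contradiction.

So each $P_j$ has an edge in a block $F_j$ of $H$ with at least three vertices. These blocks are distinct, since the cut vertices $y_3,y_6,\dots$ separate them. A path meets a block in a subpath, so $P$ passes through $F_1,\dots,F_{2n+1}$ in this order.

For $i=1,\dots,n$, let $a_i$ and $c_i$ be the first and the last vertex of $P$ in $F_{2i}$. Choose a cycle in $F_{2i}$ through $a_i$ and $c_i$, and a third vertex $b_i$ on this cycle. By Observation~\ref{o:locked}, $b_i$ is a cut vertex of $H$, so it has a neighbor $d_i$ outside $F_{2i}$.

Each component of $H-E(F_{2i})$ contains exactly one vertex of $F_{2i}$. The part of $P$ before $a_i$, the part of $P$ after $c_i$, and the edge $b_id_i$ therefore lie in three different components. The parts of $P$ before, between and after the blocks $F_2,F_4,\dots,F_{2n}$ each contain an edge, namely one from a block with odd index. These parts, the $n$ cycles and the edges $b_id_i$ thus form a subdivision of $\Gamma_n$, a contradiction.
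\end{proof}

\subsubsection{Disjoint heavy branches}

\begin{lemma}\label{l:branches}
No reachable graph has vertices $z_1,\dots,z_N$ and branches $B_i$ at $z_i$, each of weight at least $6\delta$, such that the sets $B_i\cup\{z_i\}$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that some reachable graph does. Let $U$ be the set of vertices of positive weight in the branches $B_i$, and pass to a $U$-locked graph $H$ by Lemma~\ref{l:lock}. From now on $B_i$ denotes what remains of the branch; its weight exceeds $4\delta$. Since $H$ is connected, it contains all the vertices $z_i$. Let $K=V(H)\setminus\bigcup_iB_i$. Every path between two vertices of $K$ stays in $K$. Root $H$ at $r=z_1$.

For every $v\in K$, the set $D(v)$ contains some $z_i$. Otherwise $V(H)\setminus D(v)$ would induce a connected subgraph containing all the sets $B_i\cup\{z_i\}$, contrary to Observation~\ref{o:locked}.

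We claim that every vertex $v$ has at most $t$ children in $\mathcal T(K)$. Suppose not. Consider a path in $D(v)$ from $v$ to a child. It avoids $D(c)\setminus\{c\}$ for every child $c$, because it would have to both enter and leave this set through $c$. Hence $v$ and its children induce a connected subgraph. This subgraph has at least $t+2$ vertices, so it is not complete, and it contains an induced path $u_1u_2u_3$.

Put $E_j=D(u_j)$ if $u_j$ is a child of $v$, and $E_j=(V(H)\setminus D(v))\cup\{v\}$ if $u_j=v$. The sets $E_1,E_2,E_3$ are disjoint, and every edge leaving $E_j$ starts at $u_j$. Each $E_j$ contains some vertex $z_{i_j}$; in the second case we take $r$.

Apply Lemma~\ref{l:lock} to $H$ and $U'=U\cap(B_{i_1}\cup B_{i_2}\cup B_{i_3})$, obtaining $H'$. Each of these three branches still has weight more than $2\delta$ in $H'$. Since $H'$ is connected, it contains $z_{i_j}$, $u_j$, and a path between them inside $E_j$. Choose a shortest such path for each $j$. These three paths and the path $u_1u_2u_3$ form an induced tree $T$ whose vertices lie in $K$. By Observation~\ref{o:locked}, $H'$ consists only of $T$ and the remains of the three branches. So the edges of $T$ are bridges of $H'$, and the three branches lie in different components of $H'-E(T)$. By Corollary~\ref{c:three}, Alice can gain $\delta$. This contradiction proves the claim.

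Let $m(v)$ be the number of vertices $z_i$ in $D(v)$. If $m(v)\ge2$, then some child $c$ of $v$ satisfies $m(c)\ge(m(v)-1)/t\ge m(v)/(2t)$. Start at $r$, where $m(r)=(2t)^k$, and descend to such children until $m$ equals $1$. On the way, $m$ takes at least $k+1$ different values. We obtain $y_0,\dots,y_k\in K$ with $D(y_0)\supseteq\dots\supseteq D(y_k)$ such that every section contains some $z_i$. A section containing $z_i$ also contains $B_i$, since no $y_j$ lies in $B_i$. This contradicts Lemma~\ref{l:sections}.
\end{proof}

\subsubsection{Creating cut vertices}

For a vertex $x$ of $H$, let $w^*_U(H,x)$ be the total $w_U$-weight of the components of $H-x$, omitting one of largest $w_U$-weight. Deleting vertices cannot increase the weight of a heaviest component. So if $x\in H'\subseteq H$, then
\begin{equation}\label{e:lip}
w^*_U(H',x)\ge w^*_U(H,x)-\bigl(w_U(H)-w_U(H')\bigr).
\end{equation}

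The next lemma says that at a small cost, a given vertex can either be removed or be made to cut off substantial weight. The difficulty is that while Alice clears the small branches at $x$, Bob may keep creating new ones. In a second play she lets these branches accumulate.

\begin{lemma}\label{l:attack}
Let $H$ be reachable, let $x\in V(H)$, and let $\beta>0$ satisfy $w_U(H)\ge2\beta+10\delta$. Then there is a reachable graph $H'\subseteq H$ with $w_U(H')\ge w_U(H)-\beta-10\delta$ such that either $x\notin H'$ or $w^*_U(H',x)\ge\beta$.
\end{lemma}

\begin{proof}
In this proof, weight means $w_U$-weight. We continue the play leading to $H$ in two ways, with Bob following $\sigma$ in both. Let $H_1$ and $H_2$ be the current remaining graphs.

We proceed in rounds. At the beginning of each round, Alice is on turn in both plays, $x$ is in both graphs, and a set $S$ is a branch at $x$ in both graphs. We write $A_i=V(H_i)\setminus(S\cup\{x\})$. Initially $S=V(H)\setminus\{x\}$. We also maintain
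\begin{equation}\label{e:inv}
w_U(A_1)<\beta\qquad\text{and}\qquad w_U(H_1)>w_U(H)-4\delta.
\end{equation}

A round runs as follows. If $w^*_U(H_1,x)\ge\beta$, we stop with $H'=H_1$. Otherwise, by~\eqref{e:inv} and Observation~\ref{o:light}, a heaviest component of $H_1-x$ has weight more than $w_U(H)-\beta-6\delta>\beta$. So it lies in $S$. We replace $S$ by this component, which moves the other components of $S$ to $A_1$ and $A_2$. We still have $w_U(A_1)=w^*_U(H_1,x)<\beta$. Alice now makes one \emph{opening move}.
\begin{enumerate}
\item[1)] If a vertex of $U\cap A_1$ is available in $H_1$, she takes the heaviest such vertex in the first play.
\item[2)] Otherwise, if $A_2\ne\emptyset$, she takes an available vertex of $A_2$ in the second play.
\item[3)] Otherwise she takes $x$ in the second play. This is legal, as $H_2-x$ is the connected graph induced by $S$.
\end{enumerate}
After rule 3) we let Bob answer and stop with $H'=H_2$. After rule 1) or 2), whenever Bob takes a vertex of $S$ in one play, Alice takes the same vertex in the other play, and Bob answers there. Her move is legal by Observation~\ref{o:basic}(c), and the vertex is deleted from $S$. The round ends when Bob takes a vertex outside $S$. At that moment Alice is on turn in both plays. If this vertex is $x$, we stop, and $H'$ is the remaining graph of the play in which it was taken. Each round removes a vertex, so the process terminates.

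It remains to estimate the weights. Every vertex deleted from $S$ by copying is taken by Alice in one of the two plays. Over all rounds, these vertices therefore have weight less than $2\delta$.

In each round, Bob takes at most one vertex of $A_1$ in the first play. By Observation~\ref{o:basic}(c), availability in $A_1$ depends only on $A_1$, and before his move only the opening move can have changed $A_1$. If rule 1) was not used, no vertex of $U\cap A_1$ is available to him. If it was used, it made no new vertex of $U$ available, since $U$ is independent. So Bob takes no more weight from $A_1$ than Alice does. The total weight taken from $A_1$ is thus less than $2\delta$, and~\eqref{e:inv} is maintained.

If we stop with $w^*_U(H_1,x)\ge\beta$, the required bound follows from~\eqref{e:inv}. Suppose that we stop because $x$ was taken. At the last opening move, $S$ had weight more than $w_U(H)-\beta-6\delta$. Of this, less than $2\delta$ was deleted by copying, and less than $2\delta$ was taken by Bob's answer after rule 3). The rest is in $H'$.
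\end{proof}

\begin{lemma}\label{l:pin}
Let $H$ be reachable and let $X$ be a set of at most $m$ vertices of $H$, where $m\ge1$. Suppose that $W=w_U(H)\ge10\cdot4^m\delta$. Then there is a reachable $U$-locked graph $H'\subseteq H$ with $w_U(H')\ge W/4$ such that $w^*_U(H',x)\ge4^{-m-2}W$ for every $x\in X\cap V(H')$.
\end{lemma}

\begin{proof}
Write $X=\{x_1,x_2,\dots\}$ and put $\beta_j=4^{-j}W$. Then $\beta_j\ge10\delta$ for $j\le m$. For $j=1,\dots,|X|$ in turn, if $x_j$ still remains, apply Lemma~\ref{l:attack} to $x_j$ and $\beta_j$. Step $j$ loses at most $2\beta_j$ of the $w_U$-weight. The weight before this step is therefore at least $W/3+8\beta_j/3\ge2\beta_j+10\delta$, as the lemma requires. Finally apply Lemma~\ref{l:lock}, which loses less than $2\delta\le\beta_m/5$.

The resulting graph has $w_U$-weight at least $W/3-W/20\ge W/4$. After step $j$ we lose at most $(2/3+1/5)\beta_j$ in total. If $x_j$ remains, then~\eqref{e:lip} gives $w^*_U(H',x_j)\ge2\beta_j/15\ge4^{-m-2}W$.
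\end{proof}

\begin{lemma}\label{l:cell}
Let $H$ be reachable and let $Y$ be a set of at most $N$ vertices of $H$. Let $C$ be a union of components of $H-Y$, each of weight at most $\theta$. Then $w(C)<4^{N+4}\theta$.
\end{lemma}

\begin{proof}
Suppose not. Let $U$ be the set of vertices of positive weight in $C$, and apply Lemma~\ref{l:pin} to $H$ and $Y$ with $m=N$. In the resulting graph $H'$, every component of $H'-Y$ has $w_U$-weight at most $\theta$, while $w_U(H')>\theta$. So $H'$ meets $Y$.

Root $H'$ at a vertex of $Y$, and choose $x\in Y\cap V(H')$ with $D(x)$ minimal. The branch $D(x)\setminus\{x\}$ avoids $Y$, so each of its components has $w_U$-weight at most $\theta$. It omits at most one component of $H'-x$, so its $w_U$-weight is at least $w^*_U(H',x)\ge16\theta$. Grouping its components greedily, we obtain eight disjoint branches at $x$, each of $w_U$-weight at least $\theta$ and less than $2\theta$. By Lemma~\ref{l:eight}, Alice can gain $\theta/2>\delta$, a contradiction.
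\end{proof}

\subsubsection{Finding the chain}

There is a set $X$ of at most $s$ vertices such that every component of $G-X$ has weight at most $\theta$. To find it, take a rooted tree decomposition of width at most $t$. Choose a lowest node such that the bags of its subtree cover weight more than $\theta$, and put its bag into $X$. The other vertices covered by this subtree form components of weight at most $\theta$ once the bag is deleted. Delete all vertices covered by the subtree, and repeat while the remaining weight exceeds $\theta$. There are at most $1/\theta$ steps, each adding at most $t+1$ vertices to $X$.

Let $U$ be the set of all vertices of positive weight, and apply Lemma~\ref{l:pin} to $G$ and $X$ with $m=s$. We obtain a reachable $U$-locked graph $H$ with $w(H)\ge1/4$. Since $1/4>\theta$, the set $X'=X\cap V(H)$ is nonempty. Root $H$ at a vertex of $X'$. For every $x\in X'$, the branch $D(x)\setminus\{x\}$ has weight at least
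\[
w^*_U(H,x)\ge4^{-s-2}\ge6\delta.
\]
Distinct leaves of $\mathcal T(X')$ have disjoint sets $D(x)$. By Lemma~\ref{l:branches}, this tree has fewer than $N$ leaves. In particular, each of its vertices has fewer than $N$ children.

The \emph{cell} of $x\in X'$ is obtained from $D(x)$ by deleting the sets $D(c)$ of all children $c$ of $x$. The cells partition $V(H)$. Let $Y$ consist of $x$ and its children, and let $C$ be the cell of $x$ without $x$ itself. Then $C$ avoids $X$, and all its neighbors outside $C$ lie in $Y$. So $C$ is a union of components of $H-Y$, each of weight at most $\theta$. By Lemma~\ref{l:cell} and Observation~\ref{o:light}, every cell has weight less than $4^{N+4}\theta+2\delta\le\eta$.

Since $\mathcal T(X')$ has fewer than $N$ leaves, it has a path from the root to a leaf whose cells have total weight at least $1/(4N)=(2k+1)\eta$. Starting from the root, cut off $k$ consecutive segments of this path so that the cells of each segment have total weight at least $\eta$ and less than $2\eta$. At least one vertex of the path is left over. Let $y_0,\dots,y_{k-1}$ be the first vertices of the segments, and let $y_k$ be the first vertex left over.

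The section $D(y_{i-1})\setminus D(y_i)$ contains all cells of the $i$th segment, so its weight is at least $\eta\ge2\delta$. This contradicts Lemma~\ref{l:sections}. Hence the strategy $\sigma$ does not exist, and Theorem~\ref{t:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BK}
S. Boriboon and T. Kittipassorn, The graph grabbing game on blow-ups of trees and cycles, arXiv:2007.11805.

\bibitem{pizza1}
J. Cibulka, J. Kyn\v{c}l, V. M\'esz\'aros, R. Stola\v{r} and P. Valtr, Solution of Peter Winkler's pizza problem, in: \emph{Fete of Combinatorics and Computer Science}, Bolyai Soc. Math. Stud. 20, Springer, 2010, 63--93.

\bibitem{CKMSV}
J. Cibulka, J. Kyn\v{c}l, V. M\'esz\'aros, R. Stola\v{r} and P. Valtr, Graph sharing games: complexity and connectivity, \emph{Theoret. Comput. Sci.} 494 (2013), 49--62; arXiv:1202.0847.

\bibitem{EEM}
Y. Egawa, H. Enomoto and N. Matsumoto, The graph grabbing game on $K_{m,n}$-trees, \emph{Discrete Math.} 341 (2018), 1555--1560.

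\bibitem{EC}
S. Eoh and J. Choi, The graph grabbing game on $\{0,1\}$-weighted graphs, arXiv:1810.03121.

\bibitem{GMW}
A. G\k{a}gol, P. Micek and B. Walczak, Graph sharing game and the structure of weighted graphs with a forbidden subdivision, \emph{J. Graph Theory} 85 (2017), 22--50.

\bibitem{Hollom}
L. Hollom, On conjectures concerning the graph grabbing game, arXiv:2311.02109.

\bibitem{pizza2}
K. Knauer, P. Micek and T. Ueckerdt, How to eat $4/9$ of a pizza, \emph{Discrete Math.} 311 (2011), 1635--1645.

\bibitem{MW_grabbing}
P. Micek and B. Walczak, A graph-grabbing game, \emph{Combin. Probab. Comput.} 20 (2011), 623--629.

\bibitem{MW_parity}
P. Micek and B. Walczak, Parity in graph sharing games, \emph{Discrete Math.} 312 (2012), 1788--1795.

\bibitem{RS}
N. Robertson and P. D. Seymour, Graph minors. V. Excluding a planar graph, \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

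\bibitem{SS}
D. E. Seacrest and T. Seacrest, Grabbing the gold, \emph{Discrete Math.} 312 (2012), 1804--1806.

\bibitem{Winkler}
P. Winkler, \emph{Mathematical Puzzles: A Connoisseur's Collection}, A K Peters, 2004.

\end{thebibliography}

\end{document}
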